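\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bY}{\overline{Y}}
\newcommand{\Supp}{\mathrm{Supp}\,}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }
\newcommand{\quoted}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\medskip}

\begin{document}
\title{An affineness criterion for contractible threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

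\begin{abstract}
Smooth contractible complex surfaces are affine, and smooth contractible fourfolds need not be. We prove that a smooth contractible threefold is affine if it is an open subset of an affine variety with rational singularities, or if it has a normal crossings compactification without triple points. Nothing is assumed about its Kodaira dimension or the finite generation of its ring of functions. The proof constructs pluriharmonic functions on the dual complex of the boundary. We do not settle the general case, but we show that a counterexample would have to come from a loop in the dual complex of a singularity.
\end{abstract}

\maketitle

\section{Introduction}

\sss We work over $\C$, and cohomology has rational coefficients. A variety is called \emph{$\Q$-acyclic} if it has the cohomology of a point. Fujita proved that a smooth $\Q$-acyclic surface is affine \cite{Fu}. Winkelmann found a smooth contractible fourfold that is not affine \cite{Wi}, and Asok and Doran produced many more examples in every dimension at least four \cite{AD}. These results leave the following question open (see \cite{AD,AO} for a discussion).
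\begin{quote}
\emph{Is every smooth contractible threefold affine?}
\end{quote}

It is easy to see that such a threefold $X$ is an open subset of a normal affine threefold $Y$. By a theorem of Nagata, the complement of a curve in a normal affine surface is affine \cite{Na}. In dimension three the complement of a divisor can fail to be affine, and its ring of functions can fail to be finitely generated. This happens even for complements that are Stein, as Neeman showed \cite{Ne}. Thus the failure of affineness need not be caused by a missing subvariety, and it is not clear that topology can detect it.

\sss We will show that it can, under a mild condition on the singularities of $Y$.

\quoted{Theorem \ref{thm-rat}}{Let $X$ be a non-empty smooth open subset of a normal affine threefold $Y$, with $H^3(X)=H^5(X)=0$. Let $\rho:Y'\to Y$ be a resolution, and suppose that $H^1(\rho^{-1}(y))$ has no part of weight zero, for every $y\in Y$. Then $X$ is affine.}

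\noindent The hypothesis holds when $Y$ has rational singularities. If the fiber $\rho^{-1}(y)$ is a divisor with strict normal crossings, then it says that the first Betti number of its dual complex is zero. Without any hypothesis on $Y$, we prove that every closed surface in $X$ is affine and that the inclusion $X\to Y$ is an affine morphism away from finitely many points of $Y$ (Proposition \ref{prop-finite}). For the original question we obtain the following answer.

\quoted{Corollary \ref{cor-acyclic}}{A smooth $\Q$-acyclic threefold is affine if and only if it is an open subset of an affine variety with rational singularities. It is also affine if it has a smooth projective compactification whose boundary is a strict normal crossings divisor without triple points.}

\noindent The first statement is false in dimension four, since Winkelmann's example is an open subset of a smooth affine quadric. Our results fall short of a complete answer in dimension three. They do not exclude a contractible threefold all of whose normal affine models $Y$ have a point whose dual complex has positive first Betti number.

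\sss Both results follow from a statement about the dual complex $\Delta$ of the boundary of a compactification $\bX$ of $X$. Since $X$ is quasi-affine, we can choose $\bX$ with an ample $\Q$-divisor $A$ supported on the boundary, but the coefficients of $A$ may have both signs. If they are all positive, then $X$ is affine.

\quoted{Theorem \ref{thm-main}}{Assume that $H^3(X)=H^5(X)=0$ and that no coefficient of $A$ is zero. Let $\Delta_-$ be the subcomplex of $\Delta$ spanned by the components with negative coefficient. If $H_1(\Delta_-)=0$, then $X$ is affine.}

We view boundary divisors as piecewise linear functions on $\Delta$. The nef ones play the role of plurisubharmonic functions, as in \cite{BFJ}; see also \cite{Ca}. The obstruction to affineness is a compact subset $N$ of the region $\{A<0\}$, and a function that is pluriharmonic around $N$ must vanish on $N$. The assumption on $\Delta_-$ implies that the graph $\{A=0\}$ is a forest. It therefore has more vertices than edges, and this surplus yields a non-zero pluriharmonic function on $\{A<0\}$. We then repeat the construction on the zero set of this function. The new boundary may contain loops, and the main point of the proof is that these loops impose no conditions.

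The use of ample divisors on blow-ups of the boundary to detect affineness goes back to Goodman \cite{Go}. The Hodge index argument in Lemma \ref{lem-ext} is of the kind found in \cite{Lu}, and Lemma \ref{lem-max} is modelled on Rossi's local maximum principle \cite{Ro}.

\sss Section \ref{sec-div} translates the topological assumptions into intersection theory. The set $N$ and the maximum principle are the subject of Section \ref{sec-max}. We prove Theorem \ref{thm-main} in Section \ref{sec-ph} and apply it to open subsets of affine threefolds in Section \ref{sec-app}.

\section{Divisors at infinity}\label{sec-div}

\sss \label{sss-setup} In Sections \ref{sec-div}--\ref{sec-ph}, we denote by $X$ a connected smooth quasi-affine threefold with $H^3(X)=H^5(X)=0$. A \emph{model} is a smooth projective compactification $\bX$ of $X$ such that $D=\bX\setminus X$ is a strict normal crossings divisor $\sum_{i\in I}D_i$ and all non-empty intersections of its components are connected. The dual complex $\Delta$ of $D$ is then a simplicial complex of dimension at most two, with vertex set $I$. For an edge $ij$ we set $C_{ij}=D_i\cap D_j$. A \emph{boundary divisor} is a $\Q$-divisor $g=\sum g_iD_i$. We write $g=g^+-g^-$ for its decomposition into effective divisors without common components.

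A \emph{collection} is a family $\theta=(\theta_i)_{i\in I}$ of numerical classes $\theta_i\in N^1(D_i)_{\Q}$. Its \emph{defect} is the alternating $1$-cochain on $\Delta$ defined by
$$(d\theta)_{ij}=\theta_i\cdot C_{ij}-\theta_j\cdot C_{ij}.$$
The restrictions of a divisor on $\bX$ form a collection with defect zero.

\sss \label{sss-facts} We will often use two standard facts. The first is the Hodge index theorem in the following form. If $f$ is a non-zero nef class on a smooth projective surface and $\eta\cdot f=0$, then $\eta^2\leq 0$, and equality implies that $\eta$ is a multiple of $f$.

The second concerns a symmetric matrix $Q$ whose off-diagonal entries are non-negative. If there is a vector $a$ with positive entries such that $Qa$ has negative entries, then $Q$ is negative definite. If $Q$ is negative definite, then the entries of $-Q^{-1}$ are non-negative, and they are positive within each indecomposable block of $Q$.

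We refer to \cite{La} for positivity of divisors and to \cite{PS} for mixed Hodge structures.

\begin{lemma}\label{lem-glue}
The complex $\Delta$ is connected and $H^2(\Delta)=0$. Every collection with defect zero is the restriction of a $\Q$-divisor on $\bX$.
\end{lemma}
\begin{proof}
Poincar\'e duality gives $H^1_c(X)=H^3_c(X)=0$. Hence $D$ is connected and $H^2(\bX)\to H^2(D)$ is surjective. It follows that $H^2(D)$ is pure of weight two. Thus $H^2(\Delta)=W_0H^2(D)$ vanishes, and $H^2(\bX)$ surjects onto
$$\mathrm{gr}^W_2H^2(D)=\ker\Big(\bigoplus_i H^2(D_i)\to \bigoplus_{ij}H^2(C_{ij})\Big).$$
A collection with defect zero is a Hodge class in this kernel. It lifts to a Hodge class on $\bX$ because polarizable Hodge structures are semisimple.
\end{proof}

\begin{lemma}\label{lem-ext}
Let $H$ be an ample $\Q$-divisor on $\bX$ and let $\Phi$ be a nef, big and effective boundary divisor. Assume that every prime divisor disjoint from $\Supp\Phi$ is a component of $D$, and let $J\subset I$ index these divisors.
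\begin{enumerate}
\item The matrix $(H\cdot D_i\cdot D_j)_{i,j\in J}$ is negative definite.
\item Let $\theta$ be a collection with defect zero such that $\theta_i=0$ whenever $\Phi_i>0$. Then $\theta$ is the restriction of a divisor $\psi=\sum_{j\in J}\psi_jD_j$.
\item If, in addition, $H\cdot\theta_i\geq 0$ for all $i\in I$, then $\theta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The form $q(L,M)=H\cdot L\cdot M$ on $N^1(\bX)_{\Q}$ is negative definite on the orthogonal complement of $\Phi$. This complement contains the span $\mathcal{E}$ of the prime divisors on which $\Phi$ is numerically trivial. If a combination $\psi$ of the $D_j$ with $j\in J$ is numerically trivial, then $q(\psi^+,\psi^+)=q(\psi^+,\psi^-)\geq 0$, so that $\psi^+=\psi^-=0$. This proves (1).

(2) Let $L$ be a $\Q$-divisor that restricts to $\theta$. The $1$-cycle $L\cdot\Phi$ is numerically trivial. Write $L\equiv E+L'$ with $E\in\mathcal{E}$ and $L'$ orthogonal to $\mathcal{E}$. Then $L'\cdot \Phi\equiv 0$ as well. We have $L'^2\cdot S\leq 0$ for every prime divisor $S$. Indeed, on a resolution of $S$ the pullback of $L'$ is orthogonal to a non-zero nef class: the pullback of $\Phi$ if that is non-zero, and the pullback of $H$ otherwise. Writing $m\Phi\equiv H+F$ with $F$ effective, we find that
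$$q(L',L')=-L'^2\cdot F\geq 0.$$
Hence $L'\equiv 0$. Each component of $E$ is either contained in $\Supp\Phi$ or disjoint from it; write $E=E_1+\psi$ accordingly. Then $q(E_1,E_1)=q(L,E_1)=0$, so that $L\equiv\psi$.

(3) By (1) and \eqref{sss-facts}, the coefficients of $\psi$ are non-positive. Suppose that $\psi\neq 0$. Since $\Delta$ is connected and $J\neq I$, some $D_i$ meets $\Supp\psi$ without being contained in it. Then $H\cdot \theta_i<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-lef}
If $\Phi$ is a nef, big and effective boundary divisor, then the dual complex of $E=\Supp\Phi$ has first Betti number zero.
\end{lemma}
\begin{proof}
We may assume that $\Phi$ is integral. By Kawamata--Viehweg vanishing, $H^1(\cO_{\bX})\to H^1(\cO_\Phi)$ is surjective. The surjection
$$H^1(E,\C)\to \mathrm{gr}_F^0H^1(E,\C)=H^1(\cO_E)$$
factors through $H^1(\cO_\Phi)$. Thus $\mathrm{gr}^0_F$ vanishes on the cokernel of $H^1(\bX)\to H^1(E)$. This cokernel contains $W_0H^1(E)$, which is of type $(0,0)$ and is the first cohomology group of the dual complex.
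\end{proof}

\section{A maximum principle on the dual complex}\label{sec-max}

\sss We fix a model $\bX_0$ with dual complex $\Delta_0$, and we assume that it carries an ample boundary divisor $A$. A \emph{refinement} is a model $\bX$ with a projective toroidal morphism to $\bX_0$; see \cite{KKMS}. Its dual complex $\Delta$ is a subdivision of $\Delta_0$. It carries an ample boundary divisor $H\leq A$, obtained by subtracting a small exceptional divisor from the pullback of $A$. We denote a divisor and its pullbacks by the same symbol.

A boundary divisor $g$ on $\bX$ defines a function on the cone over $\Delta$ that is linear on each cone and takes the value $g_i$ at the $i$-th primitive generator. We write $g(x)$ for its value at a point $x$ of $\Delta_0$. This function is unchanged by pullback. We call $g$ \emph{separated} if $g^+$ and $g^-$ have disjoint supports. Finitely many boundary divisors, given on possibly different refinements, become separated on a common refinement. In particular, the maximum of finitely many boundary divisors is again a boundary divisor on some refinement.

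We define $N\subset\Delta_0$ as the common zero set of all nef and effective boundary divisors on all refinements. It is compact.

\sss \label{sss-empty} \emph{If $N$ is empty, then $X$ is affine.} Indeed, by compactness, a finite sum $\Phi$ of nef and effective boundary divisors is then positive everywhere. For large $m$, the divisor $m\Phi+H$ is ample and effective, and its support is $D$.

\begin{lemma}\label{lem-max}
\begin{enumerate}
\item If $g$ is a nef boundary divisor, then so is $\max(g,0)$. The function $A$ is negative on $N$.
\item Let $\bX$ be a refinement and $I'\subset I$. For each $i\in I'$, let $g^{(i)}$ be a boundary divisor whose restriction to $D_i$ is nef. Assume that, for every $x\in N$, we have $D_i(x)>0$ for each index $i$ that maximizes $g^{(i)}(x)$. Then all the $g^{(i)}$ are non-positive on $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Psi$ be the maximum of finitely many boundary divisors, one of which is effective. We view $\Psi$ as a divisor on a common refinement. It has non-negative degree on every curve that is not in the boundary. Let $C$ be an irreducible curve in the boundary, and let $x$ be an interior point of the simplex spanned by the components containing $C$. If $\chi$ is one of the given divisors and $\chi(x)=\Psi(x)$, then $\Psi-\chi$ is effective and does not contain $C$. Thus $\Psi\cdot C\geq\chi\cdot C$.

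This proves the first assertion in (1). The second follows by applying it to the ample divisor $A+\varepsilon D$ on $\bX_0$, for small $\varepsilon>0$.

The assumption in (2) holds on an open neighbourhood $U$ of $N$. By compactness, there is a nef and effective boundary divisor $\Phi$ that is strictly larger than all the $g^{(i)}$ outside $U$. Let $\Psi$ be the maximum of $\Phi$ and the $g^{(i)}$, and take $C$, $x$ and $\chi$ as above. If $\chi=g^{(i)}$, then $x$ lies in $U$. Hence $D_i(x)>0$, so that $C$ maps into $D_i$. In all cases $\chi\cdot C\geq 0$. Thus $\Psi$ is nef and effective, and it vanishes on $N$.
\end{proof}

\begin{prop}\label{prop-max}
Let $\bX$ be a refinement, let $K$ be a subcomplex of $\Delta$ that contains $N$, and let $I'$ be the set of vertices $i$ of $K$ with $A_i<0$. Let $g$ be a boundary divisor on $\bX$. Assume that, for every $i\in I'$, we have $g\cdot\gamma=0$ for each pseudo-effective real class $\gamma$ on $D_i$ that is orthogonal to all the curves $C_{ik}$ with $k\notin K$. Then $g$ vanishes on $N$.
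\end{prop}
\begin{proof}
Fix a rational number $\varepsilon>0$ and let $i\in I'$. The divisor $g+\varepsilon H$ is positive on every non-zero class $\gamma$ as in the statement. By the duality between the nef and the pseudo-effective cone of $D_i$, we can find rational numbers $m_{ik}$ such that
$$g+\varepsilon H+\sum_{k\notin K}m_{ik}D_k$$
is ample on $D_i$. Let $g^{(i)}$ be the sum of this divisor and $\eta D_i$. Here $\eta>0$ is rational, independent of $i$, and so small that $g^{(i)}$ is still ample on $D_i$.

For $x\in N$ we have $g^{(i)}(x)=g(x)+\varepsilon H(x)+\eta D_i(x)$. Since $x\in K$ and $A(x)<0$, there is an $i\in I'$ with $D_i(x)>0$. Thus Lemma \ref{lem-max}(2) applies, and $g+\varepsilon H\leq 0$ on $N$. We let $\varepsilon$ tend to zero, and then repeat the argument for $-g$.
\end{proof}

\section{Pluriharmonic functions and their zero sets}\label{sec-ph}

\sss This section is devoted to the proof of the following statement. We keep the assumptions on $X$ from \eqref{sss-setup}.

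\begin{theorem}\label{thm-main}
Let $\bX_0$ be a model of $X$ and let $A$ be an ample boundary divisor on $\bX_0$ whose coefficients are all non-zero. Let $\Delta_-$ be the full subcomplex of $\Delta_0$ spanned by the vertices $i$ with $A_i<0$. If $H_1(\Delta_-)=0$, then $X$ is affine.
\end{theorem}

\sss \label{sss-forest} We work on refinements $\bX$ where $A$ is separated. A vertex $i$, or the component $D_i$, is called \emph{inner} if $A_i<0$. The divisor $A^+$ is nef by Lemma \ref{lem-max}. It is big, and so is its restriction to every prime divisor that meets $X$, because $A^+\geq A$. The zero set $Z=\{A=0\}$ is a graph, and each of its points is a limit of points where $A>0$. Hence Lemma \ref{lem-ext} applies to $\Phi=A^+$, and $J$ is the set of inner vertices.

The space $\{A\leq 0\}$ deformation retracts onto $\Delta_-$. The space $\{A\geq 0\}$ is homotopy equivalent to $\{A>0\}$, and so to the dual complex of $\Supp A^+$. Its first Betti number is therefore zero, by Lemma \ref{lem-lef}. Since $H^2(\Delta)=0$, the Mayer--Vietoris sequence and the sequence of a pair show that
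\begin{equation}\label{eq-forest}
H_1(Z)=0\qquad\text{and}\qquad H^2(\Delta,\{A\geq 0\})=0.
\end{equation}
In particular, $Z$ is a forest.

\sss Let $h_0,\ldots,h_{n-1}$ be separated boundary divisors on $\bX$. For $0\leq l\leq n$ we set
$$K_l=\{x\in\Delta \mid A(x)\leq 0,\ h_0(x)=\cdots=h_{l-1}(x)=0\}.$$
This is a full subcomplex of $\Delta$. We denote by $R_l$ its interior in $\Delta$, and by $B_l$ the union of the components $D_k$ with $k\notin K_l$. Thus $R_0=\{A<0\}$ and $B_{l+1}=B_l\cup\Supp h_l$. When we say that a simplex lies in $R_l$, we refer to the open simplex. This happens if and only if the corresponding stratum of $D$ is disjoint from $B_l$.

An \emph{$l$-null curve} is an irreducible curve that lies in an inner component and is disjoint from $B_l$. Examples are the curves $C_{ij}$ for the edges $ij$ in $R_l$, and all the curves on $D_i$ for $i\in R_l$. We call the sequence $h_0,\ldots,h_{n-1}$ \emph{admissible} if $h_l$ has degree zero on all $l$-null curves, for every $l<n$. This property is preserved by further refinement, since an $l$-null curve maps to a point or to an $l$-null curve. We fix an admissible sequence, possibly empty, until the end of Lemma \ref{lem-vanish}.

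\sss \label{sss-level} For $l<n$, a simplex has \emph{level $l$} if it lies in $R_l\cap K_{l+1}$ but not in $R_{l+1}$. Only vertices and edges can have a level, and we call them \emph{marked} if they do. A simplex of $K_l$ lies in $Z$, has level less than $l$, or lies in $R_l$.

If $i$ is a vertex of level $l$, then $h_l$ is numerically trivial on $D_i$, and we set
$$f_i=h_l^+|_{D_i}\equiv h_l^-|_{D_i}.$$
These two effective divisors are non-zero and disjoint. Thus $f_i$ is a non-zero nef class with $f_i^2=0$. It has degree zero on every curve that is contained in $\Supp h_l$ or disjoint from it. For an edge $ik$, the number $f_i\cdot C_{ik}$ is positive if and only if $ik$ has level $l$, and then $k$ lies in $Z$ or has level at most $l$. More generally, $h_l^+\cdot C_{ij}>0$ for every edge $ij$ of level $l$.

We call a boundary divisor $g$ \emph{harmonic} if $g\cdot f_i=0$ for all marked vertices $i$. This condition involves only the coefficients of $g$ at the marked vertices and the vertices of $Z$. We call $g$ \emph{pluriharmonic} if it is harmonic and has degree zero on all $n$-null curves.

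\begin{lemma}\label{lem-dir}
Given rational numbers at the vertices of $Z$, there is a unique way to choose coefficients at the marked vertices so as to obtain a harmonic divisor. If the given numbers are positive, then so are these coefficients.
\end{lemma}
\begin{proof}
We determine the coefficients level by level. The equations at level $l$ are $\sum_kQ_{ik}g_k=0$, where $i$ has level $l$ and $Q_{ik}=h_l^+\cdot D_i\cdot D_k$. Note that $Q_{ik}\geq 0$ for $k\neq i$. Let $H\leq A$ be an ample boundary divisor. Then $\sum_kQ_{ik}H_k=H\cdot f_i>0$, while $H_k<0$ at marked vertices and $H_k\leq 0$ on $Z$. By \eqref{sss-facts}, the square matrix $(Q_{ik})$ indexed by the vertices of level $l$ is negative definite. This gives existence and uniqueness.

Positivity also follows from \eqref{sss-facts}, provided that each indecomposable block $G$ is joined by an edge of level $l$ to a vertex in $Z$ or of lower level. Suppose that this fails for $G$. Set $\theta_i=f_i$ for $i\in G$ and $\theta_i=0$ otherwise. This is a non-zero collection of nef classes with defect zero, which contradicts Lemma \ref{lem-ext}(3).
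\end{proof}

\sss \label{sss-cup} Let $m$ be an alternating $1$-cochain on $\Delta$ and let $g$ be a boundary divisor. We define a collection $m\cup g$ by
$$(m\cup g)_i=\sum_{k\neq i}m_{ik}g_kC_{ik}.$$
If the coboundary $\delta m$ vanishes on every triangle on which $g$ is not identically zero, then
\begin{equation}\label{eq-cup}
d(m\cup g)_{ij}=\sum_k(m_{ik}-m_{jk})\,g_k\,(D_k\cdot C_{ij})=m_{ij}\,(g\cdot C_{ij}).
\end{equation}
Here $k$ runs through $i$, $j$ and the third vertices of the triangles containing $ij$, and $m_{kk}=0$.

Suppose that $m$ is supported on the edges in $R_l$ and that $g$ is one of $h_l$, $h_l^+$ and $h_l^-$. Then each $(m\cup g)_i$ is a combination of $l$-null curves contained in $\Supp h_l$. It vanishes if $A_i>0$, and it has degree zero on the $n$-null curves in $D_i$. It is also orthogonal to $f_i$ if $i$ is marked. This follows from \eqref{sss-level} when the level of $i$ is at most $l$; for higher levels we have $(m\cup g)_i=0$.

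\begin{lemma}\label{lem-top}
For $0\leq l\leq n$, every $2$-cochain supported on the triangles in $R_l$ is the coboundary of a $1$-cochain supported on the edges in $R_l$.
\end{lemma}
\begin{proof}
The case $l=0$ is \eqref{eq-forest}. Assume the statement for some $l<n$, and set $h=h_l$. Let $c$ be a $2$-cochain supported on $R_{l+1}$, and write $c=\delta m$ with $m$ supported on $R_l$. By \eqref{eq-cup}, the collection $m\cup h$ has defect zero. By Lemma \ref{lem-ext} it is the restriction of a combination $\psi$ of inner components. This divisor is harmonic, so that $\psi_k=0$ for all marked vertices $k$, by Lemma \ref{lem-dir}.

For each vertex $i$ in $K_{l+1}\setminus R_{l+1}$ we have $\psi_i=0$, and hence a numerical relation
$$\eta_i=\sum_{k\neq i}\eta_{ik}C_{ik}\equiv 0,\qquad \eta_{ik}=m_{ik}h_k-\psi_k,$$
on $D_i$. Here and below $h_k$ denotes the coefficient of $h$ at $k$. We have $\eta_{ik}=0$ if $k$ also lies in $K_{l+1}\setminus R_{l+1}$. Let $\xi_i$ be the sum of the terms of $\eta_i$ with $h_k>0$. For an edge $ij$ of level $l$ we get
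\begin{equation}\label{eq-xi}
\xi_i\cdot C_{ij}-\xi_j\cdot C_{ij}=m_{ij}\,(h^+\cdot C_{ij}).
\end{equation}

Suppose that $i$ has level $l$. The remaining terms of $\eta_i$ have $h_k<0$ or $k\in R_{l+1}$, so that they are disjoint from $\xi_i$. Hence $\xi_i^2=0$. Since $\xi_i\cdot f_i=0$, we have $\xi_i\equiv a_if_i$ for some $a_i\in\Q$.

Now suppose that the edge $ij$ has level $l$ but that $i\notin R_l$. We claim that $\xi_i\cdot C_{ij}=0$. Let $\eta'$ be the sum of the terms of $\eta_i$ whose edge $ik$ lies in $R_l$. All other non-zero terms have $k\notin K_l$, so that they are disjoint from $\eta'$ and from $C_{ij}$. Thus $\eta'^2=0$. The curves $C_{ik}$ with $ik$ in $R_l$ are orthogonal to a non-zero nef class on $D_i$, namely $f_i$ or $A^+|_{D_i}$. Their intersection form is therefore negative semi-definite. It follows that the positive and the negative part of $\eta'$ have square zero and are orthogonal to $C_{ij}$. Since $\eta_{ij}=0$, both parts are disjoint from $C_{ij}$. This proves the claim.

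Set $a_i=0$ for all vertices that do not have level $l$. By \eqref{eq-xi}, the cochain $m'_{ij}=m_{ij}-a_i+a_j$ vanishes on the edges of level $l$. It is still supported on $R_l$, and $\delta m'=c$. Every side of a triangle in $R_{l+1}$ lies in $R_{l+1}$, has level $l$, or lies outside $R_l$. Hence the restriction of $m'$ to the edges in $R_{l+1}$ also has coboundary $c$.
\end{proof}

\begin{cor}\label{cor-absorb}
Every $1$-cochain supported on the marked edges is the defect of a collection $\theta$ with the following properties: $\theta_i=0$ if $A_i>0$, the class $\theta_i$ has degree zero on all $n$-null curves in $D_i$, and $\theta_i\cdot f_i=0$ if $i$ is marked.
\end{cor}
\begin{proof}
We may assume that the cochain is supported on the edges of a single level $l$. We can then write it as $u_{ij}\,(h_l^+\cdot C_{ij})$, with $u$ supported on the same edges. By Lemma \ref{lem-top} there is a cochain $v$ supported on $R_l$ such that $\delta v=-\delta u$ on the triangles where $h_l^+$ is not identically zero, and $\delta v=0$ on all other triangles. Set
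$$\theta=(u+v)\cup h_l^+-v\cup h_l^-.$$
By \eqref{eq-cup} its defect is $u_{ij}(h_l^+\cdot C_{ij})+v_{ij}(h_l\cdot C_{ij})$, and the second term is zero. The other properties were noted in \eqref{sss-cup}.
\end{proof}

\begin{prop}\label{prop-exist}
Let $Z'\subset Z$ be the union of the edges of $Z$ that are sides of triangles in $R_n$.
\begin{enumerate}
\item If $Z'$ is non-empty, then there is a pluriharmonic divisor that is non-zero at some vertex of $Z'$.
\item If $Z'$ is empty, then there is a pluriharmonic divisor that is positive on $K_n$.
\end{enumerate}
\end{prop}
\begin{proof}
For a vertex $z$ of $Z$, let $V_z\subset N^1(D_z)_{\Q}$ be the span of the curves $C_{zi}$ with $zi$ in $R_n$. For a family $b$ of rational numbers at the vertices of $Z$, let $g_b$ be the harmonic divisor given by Lemma \ref{lem-dir}, with all remaining coefficients equal to zero. We consider the following linear equations for $b$ and classes $\zeta_z\in V_z$:
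\begin{enumerate}
\item[(a)] $\zeta_z\cdot C=g_b\cdot C$ for all $z$ and all $C\in V_z$;
\item[(b)] $\zeta_z\cdot C_{zw}=\zeta_w\cdot C_{zw}$ for all edges $zw$ of $Z'$.
\end{enumerate}
If $zw$ is an edge of $Z$ that is not in $Z'$, then $C_{zw}$ is disjoint from the curves that span $V_z$ and $V_w$. In that case both sides of (b) vanish.

\smallskip
\emph{Step 1. A solution with $b=0$ is zero.} In this case $\zeta_z^2=0$ by (a). Since $\zeta_z$ is orthogonal to the non-zero nef class $A^+|_{D_z}$, it is a multiple of this class. It therefore has degree zero on $C_{zi}$ for every inner vertex $i$. It also has degree zero on $C_{zk}$ when $A_k>0$, by the definition of $V_z$. Thus the classes $\zeta_z$, completed by zero at the other vertices, form a collection with defect zero. By Lemma \ref{lem-ext}(2) this collection comes from a combination of inner components that is numerically trivial on each of them. Such a combination is zero by Lemma \ref{lem-ext}(1).

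\smallskip
\emph{Step 2. For every solution there is a pluriharmonic divisor with coefficients $b$ on $Z$.} For an inner vertex $i$, let $V_i$ be the span of the $n$-null curves in $D_i$. We choose $\theta_i\in V_i$ such that $\theta_i\cdot C=g_b\cdot C$ for all $C\in V_i$. This is clearly possible if $i\in R_n$ or $i\notin K_n$. Otherwise $i$ is marked and $V_i$ is orthogonal to $f_i$. The radical of the intersection form on $V_i$ is then contained in $\Q f_i$, so that the choice is possible because $g_b\cdot f_i=0$.

Set $\theta_z=\zeta_z$ on $Z$, and $\theta_i=0$ if $A_i>0$. The defect of $\theta$ vanishes on the edges in $R_n$ and on the edges of $Z$. It also vanishes on the edges outside $K_n$, because each $\theta_i$ is a combination of curves disjoint from $B_n$. Thus it is supported on the marked edges. We can make it zero by adding a collection as in Corollary \ref{cor-absorb}. By Lemma \ref{lem-ext}, the result is the restriction of a combination $\psi$ of inner components. Then $\psi$ is harmonic and has the same degree as $g_b$ on every $n$-null curve. The divisor $g_b-\psi$ has the required properties.

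\smallskip
\emph{Step 3. Conclusion.} In case (1) we let $b$ vanish outside $Z'$. The number of equations in (a) is the number of unknowns in $(\zeta_z)$. The non-empty forest $Z'$ has more vertices than edges. Hence there is a non-zero solution, and it has $b\neq 0$ by Step 1.

In case (2) there are no equations of type (b). By Step 1, the square system (a) has a solution for every $b$. Thus there is a pluriharmonic divisor $g$ with $g_z=1$ for all vertices $z$ of $Z$. It is positive at the marked vertices, by Lemma \ref{lem-dir}. For every vertex $i$ in $R_n$ we have
$$\sum_k g_k\,(H\cdot D_i\cdot D_k)=0,$$
and the neighbours of $i$ outside $R_n$ are marked or lie in $Z$. Every connected component of the graph spanned by the vertices in $R_n$ has such a neighbour, since $\Delta$ is connected. Lemma \ref{lem-ext}(1) and \eqref{sss-facts} now give $g_i>0$ for all $i\in R_n$.
\end{proof}

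\begin{lemma}\label{lem-vanish}
If $N\subset K_n$, then every pluriharmonic divisor $g$ vanishes on $N$.
\end{lemma}
\begin{proof}
We check the assumption of Proposition \ref{prop-max} for $K=K_n$. If $i\in R_n$, then $g$ is numerically trivial on $D_i$. So let $i$ be a marked vertex of $K_n$.

We first show by induction on $l\leq n$ that $B_l\cap D_i$ is the support of a nef and effective divisor $\varphi_l$ on $D_i$. Take $\varphi_0=0$. Given $\varphi_l$, let $P$ be the divisor obtained from $(h_l^++h_l^-)|_{D_i}$ by deleting the components in $B_l$, and set $\varphi_{l+1}=M\varphi_l+P$. Let $C$ be a component of this divisor. If $C\subset B_l$, then $P\cdot C\geq 0$. If $C$ meets $B_l$ and is not contained in it, then $\varphi_l\cdot C>0$. If $C$ is disjoint from $B_l$, then $h_l\cdot C=0$; since $C$ is disjoint from $h_l^+$ or from $h_l^-$, we get $P\cdot C=0$. Thus $\varphi_{l+1}$ is nef for large $M$.

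Let $\gamma$ be a pseudo-effective class on $D_i$ that is orthogonal to all components of $\varphi_n$. Let $\gamma=\gamma_0+F$ be its Zariski decomposition, with $\gamma_0$ nef. Then $\gamma_0$ and every component of $F$ are orthogonal to $\varphi_n$. Hence $\gamma_0$ is orthogonal to all components of $\varphi_n$. In particular it is orthogonal to $f_i$, and so it is a multiple of $f_i$. Moreover, $F=F_1+F_2$, where $F_1$ is supported on $B_n$ and $F_2$ is a combination of $n$-null curves. We have $F_1^2=F_1\cdot\gamma=0$, so that $F_1=0$. It follows that $g\cdot\gamma=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We start with the empty sequence. Then $N\subset K_0$ by Lemma \ref{lem-max}. Suppose that $h_0,\ldots,h_{n-1}$ is admissible and that $N\subset K_n$.

In case (2) of Proposition \ref{prop-exist}, Lemma \ref{lem-vanish} shows that $N$ is empty, and $X$ is affine by \eqref{sss-empty}. In case (1), we let $h_n$ be the pluriharmonic divisor provided by the proposition, and we refine the model so that $h_n$ is separated. The longer sequence is admissible, and $N\subset K_{n+1}$ by Lemma \ref{lem-vanish}. Since $h_n$ is non-zero at a point of the closure of $R_n$, the set $R_{n+1}$ is strictly smaller than $R_n$.

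It remains to show that this process stops. For an open simplex $\sigma$ of the original complex $\Delta_0$, consider the convex set $\sigma_-=\sigma\cap\{A<0\}$. There are finitely many of these sets, so it suffices to prove that every $R_n$ is a union of some of them. This is clear for $R_0$; assume it for $R_n$.

If $\sigma_-\subset R_n$, then $h_n$ is linear on $\sigma_-$. Indeed, its change of slope across a wall of the subdivision of $\sigma_-$ is its degree on a curve contracted in $\bX_0$, and this curve is $n$-null. Since $R_n$ is open, it also contains $\tau_-$ for every simplex $\tau$ that has $\sigma$ as a face. Thus a point $x$ of $\sigma_-$ lies in $R_{n+1}$ if and only if $h_n$ vanishes on all these sets $\tau_-$. This condition does not depend on $x$.
\end{proof}

\begin{remark}
The assumption on $\Delta_-$ was used only to show that $Z$ is a forest, and this was used only for the count in Step 3 of Proposition \ref{prop-exist}. If $Z'$ contains a cycle, then the count need not produce a solution. We do not know whether the assumption can be removed.
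\end{remark}

\section{Open subsets of affine threefolds}\label{sec-app}

\sss \label{sss-Y} Let $X$ be a non-empty smooth open subset of a normal affine threefold $Y$, with $H^3(X)=H^5(X)=0$. We choose a normal projective compactification $\bY$ of $Y$ such that $\bY\setminus Y$ is the support of an ample effective Cartier divisor. By blowing up outside $X$ we obtain a model $\pi:\bX\to\bY$ with an ample boundary divisor $H$. Let $\Phi$ be the pullback of the divisor at infinity of $\bY$. A prime divisor disjoint from $\Supp\Phi$ is contracted to a point, and is therefore a component of $D$. Thus Lemma \ref{lem-ext} applies to $\Phi$.

\begin{prop}\label{prop-finite}
In the situation of \eqref{sss-Y}, the following properties hold.
\begin{enumerate}
\item Every closed surface in $X$ is affine, and $Y\setminus X$ is a divisor (possibly empty).
\item There are a finite set $T\subset Y\setminus X$ and a boundary divisor $g$ that, over $Y\setminus T$, is $\pi$-ample and effective with support $D$. In particular, the morphism $X\to Y\setminus T$ is affine.
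\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $S\subset X$ be an irreducible closed surface, and let $\nu:\widetilde{S}\to\bX$ be a resolution of its closure. Let $E$ be a connected component of $\nu^{-1}(D)$, and denote by $E_i$ the part of $\nu^*D_i$ supported on $E$. The effective cycles $\theta_i=\nu_*E_i$ form a collection with defect zero, because $\theta_i\cdot C_{ij}=E_i\cdot E_j$. This collection is non-zero, since $E$ is the preimage of a curve in the normalization of the closure of $S$. By Lemma \ref{lem-ext}(3), the set $\nu(E)$ must meet $\Supp\Phi$.

Let $S'$ be the normalization of the closure of $S$ in $Y$. We have shown that the preimage of $Y\setminus X$ in $S'$ has no isolated points. By Nagata's theorem \cite{Na}, its complement is affine. This complement is the normalization of $S$, so that $S$ is affine by Chevalley's theorem.

If $Y\setminus X$ had a component of dimension at most one, we could choose a surface in $Y$ that meets $Y\setminus X$ in an isolated point. We have just seen that this is impossible.

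(2) Only finitely many curves $\Gamma\subset Y$ are dominated by components of $D$. Over the generic point of such a curve, $\pi$ is a resolution of a normal local ring of dimension two. By (1), the divisor $Y\setminus X$ contains $\Gamma$. Its numerical pullback in the sense of Mumford \cite{Mu} has degree zero on the curves in the generic fiber over $\Gamma$, and it has positive coefficients on all components of $D$ that dominate $\Gamma$.

Let $P$ be the boundary divisor with these coefficients for all $\Gamma$, with coefficient one on the strict transforms of the components of $Y\setminus X$, and with coefficient zero elsewhere. For large $M$, the divisor $g=MP+H$ is $\pi$-ample and effective with support $D$ over every non-closed point of $Y$. These conditions are open on $Y$ and hold over $X$.
\end{proof}

\begin{theorem}\label{thm-rat}
Let $X$ be a non-empty smooth open subset of a normal affine threefold $Y$, with $H^3(X)=H^5(X)=0$. Let $\rho:Y'\to Y$ be a resolution, and suppose that $W_0H^1(\rho^{-1}(y))=0$ for every $y\in Y$. Then $X$ is affine. The hypothesis on $\rho$ holds if $R^1\rho_*\cO_{Y'}=0$, and in particular if $Y$ has rational singularities.
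\end{theorem}
\begin{proof}
The last assertion follows from the exponential sequence, which embeds $R^1\rho_*\Z$ in $R^1\rho_*\cO_{Y'}$. A proper birational morphism $\mu$ of smooth varieties satisfies $\mu_*\Q=\Q$ and $R^1\mu_*\Q=0$. Hence the hypothesis does not depend on the choice of $\rho$.

Take $T$ and $g$ as in Proposition \ref{prop-finite}. For suitable positive integers $m$ and $M$, the linear system $|mg+M\Phi|$ has no base points over $Y\setminus T$. We replace $\bX$ by a higher model on which its base ideal and the ideal of $T$ become invertible, and we again denote by $H$ an ample boundary divisor.

Subtracting the fixed part from $mg+M\Phi$ gives a nef boundary divisor $\Psi$. Its coefficient is positive on every component of $D$ whose image meets $Y\setminus T$. The ideal of $T$ defines an effective boundary divisor $E$ with support $\pi^{-1}(T)$, and $M'\Phi-E$ is nef for large $M'$. Choosing first $a$, then $b$ and then $c$ sufficiently large, we obtain an ample divisor
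$$A=H+a\Psi+b\,(M'\Phi-E)+c\,\Phi$$
that is negative on the components of $\pi^{-1}(T)$ and positive on all other components of $D$. Then $\Delta_-$ is the dual complex of $\pi^{-1}(T)$, so that
$$H^1(\Delta_-)=W_0H^1(\pi^{-1}(T))=0.$$
Now Theorem \ref{thm-main} applies.
\end{proof}

\begin{cor}\label{cor-acyclic}
Let $X$ be a smooth $\Q$-acyclic threefold.
\begin{enumerate}
\item The variety $X$ is affine if and only if it is an open subset of an affine variety with rational singularities.
\item If $X$ has a smooth projective compactification whose boundary is a strict normal crossings divisor without triple points, then $X$ is affine.
\item In all cases $X$ is quasi-affine, and every closed surface in $X$ is affine.
\end{enumerate}
\end{cor}
\begin{proof}
Statement (1) is a special case of Theorem \ref{thm-rat}.

Let $\bX$ be any smooth compactification whose boundary $D$ is a strict normal crossings divisor. Then $H^1(\bX)=0$, and $H^2(\bX)$ is spanned by the components of $D$. Hence every divisor on $\bX$ is $\Q$-linearly equivalent to a boundary divisor, and $\mathrm{Pic}(X)$ is torsion. The complement of a non-empty affine open subset of $X$ is a divisor, and so it is the zero set of a regular function. Thus $X$ is quasi-affine, and (3) follows from Proposition \ref{prop-finite}.

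In case (2), we have $H^1(D)=0$ because $H^1(\bX)=H^2_c(X)=0$. The dual complex of $D$ is therefore a graph without cycles; in particular, $\bX$ is a model. It carries an ample boundary divisor, and after a small perturbation its coefficients are non-zero. The complex $\Delta_-$ is a forest, and we conclude by Theorem \ref{thm-main}.
\end{proof}

\begin{exam}
Neither vanishing condition on $X$ can be dropped from Theorem \ref{thm-rat}, as is shown by the open subsets $(\A^2\setminus\{0\})\times\A^1$ and $\A^3\setminus\{0\}$ of $\A^3$.
\end{exam}

\begin{exam}
Theorem \ref{thm-rat} contains Fujita's theorem. Let $S$ be a smooth $\Q$-acyclic surface and let $Y$ be a normal affine cone over a smooth projective compactification of $S$. The preimage $X$ of $S$ in the punctured cone has the rational cohomology of $\C^*$. The vertex has a resolution with a smooth fiber, so that the condition on $W_0H^1$ holds. Thus $X$ is affine, and so is $S=X/\C^*$.
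\end{exam}

\begin{thebibliography}{KKMS}

\bibitem[AD]{AD} A.~Asok and B.~Doran. On unipotent quotients and some $\A^1$-contractible smooth schemes. \emph{Int. Math. Res. Pap.} (2007), Art. ID rpm005.

\bibitem[A\O]{AO} A.~Asok and P.~A.~{\O}stv{\ae}r. $\A^1$-homotopy theory and contractible varieties: a survey. In: Lecture Notes in Math. 2292, Springer, 2021.

\bibitem[BFJ]{BFJ} S.~Boucksom, C.~Favre and M.~Jonsson. Singular semipositive metrics in non-Archimedean geometry. \emph{J. Algebraic Geom.} 25 (2016), 77--139.

\bibitem[Ca]{Ca} D.~Cartwright. Tropical complexes. \emph{Manuscripta Math.} 163 (2020), 1--25.

\bibitem[Fu]{Fu} T.~Fujita. On the topology of non-complete algebraic surfaces. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982), 503--566.

\bibitem[Go]{Go} J.~E.~Goodman. Affine open subsets of algebraic varieties and ample divisors. \emph{Ann. of Math.} 89 (1969), 160--183.

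\bibitem[KKMS]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat. \emph{Toroidal embeddings I}. Lecture Notes in Math. 339, Springer, 1973.

\bibitem[La]{La} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem[Lu]{Lu} T.~Luo. A note on the Hodge index theorem. \emph{Manuscripta Math.} 67 (1990), 17--20.

\bibitem[Mu]{Mu} D.~Mumford. The topology of normal singularities of an algebraic surface and a criterion for simplicity. \emph{Publ. Math. IH\'ES} 9 (1961), 5--22.

\bibitem[Na]{Na} M.~Nagata. \emph{Lectures on the fourteenth problem of Hilbert}. Tata Institute of Fundamental Research, 1965.

\bibitem[Ne]{Ne} A.~Neeman. Steins, affines and Hilbert's fourteenth problem. \emph{Ann. of Math.} 127 (1988), 229--244.

\bibitem[PS]{PS} C.~Peters and J.~Steenbrink. \emph{Mixed Hodge structures}. Springer, 2008.

\bibitem[Ro]{Ro} H.~Rossi. The local maximum modulus principle. \emph{Ann. of Math.} 72 (1960), 1--11.

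\bibitem[Wi]{Wi} J.~Winkelmann. On free holomorphic $\C$-actions on $\C^n$ and homogeneous Stein manifolds. \emph{Math. Ann.} 286 (1990), 593--612.

\end{thebibliography}
\end{document}
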